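\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cT}{\mathcal T}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nekrasov's conjecture with fundamental and tensor matter]{Nekrasov's conjecture for classical gauge groups with fundamental and tensor matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
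We prove Nekrasov's conjecture for the four-dimensional gauge theories with group $SO(n)$ or $Sp(N)$ and fundamental matter, and for $SU(n)$ with fundamental matter and one symmetric or antisymmetric tensor. Any number of flavours up to the conformal bound is allowed. In the tensor case we obtain the partition function from an isotropic section on a space of non-commuting matrices, and write it as a sum over Young diagrams of orthogonal or symplectic integrals. By cancelling poles we derive exact loop equations. They imply that $\ep_1\ep_2\log Z$ is regular at the origin. From their limit we obtain the hyperelliptic and cubic Seiberg--Witten curves, and we show that the periods of these curves compute the value at the origin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Seiberg and Witten \cite{SW} described the prepotential of an $\mathcal N=2$ gauge theory by the periods of a family of algebraic curves. Nekrasov \cite{Nek1} attached to the same theory a generating series $Z$ of equivariant integrals over instanton moduli spaces, depending on two parameters $\ep_1,\ep_2$. He conjectured that $\ep_1\ep_2\log Z$ is regular at $\ep_1=\ep_2=0$, and that its value there is the instanton part of the prepotential. For unitary groups $Z$ is a sum over Young diagrams, and Nekrasov and Okounkov found the limit shape of this sum. Nakajima and Yoshioka independently treated the case without matter.

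\begin{theorem}[\cite{NO}, \cite{NY}]
The conjecture holds for $SU(n)$ with fundamental matter or with one adjoint hypermultiplet.
\end{theorem}

Braverman and Etingof reached the other groups through Whittaker vectors and the affine Toda system.

\begin{theorem}[\cite{BE}]
The conjecture holds for every simple group when there is no matter.
\end{theorem}

For the other classical theories with matter the curves have been predicted since the 1990s. They are hyperelliptic for $SO(n)$ and $Sp(N)$ with fundamental matter \cite{AS,Han}. For $SU(n)$ with a symmetric or antisymmetric tensor, Landsteiner, Lopez and Lowe \cite{LL,LLL} obtained cubic curves from M-theory. Ennes, Naculich, Rhedin and Schnitzer \cite{ENRS} computed the one-instanton terms of these curves and corrected some signs.

On the instanton side, Mari\~no and Wyllard \cite{MW} checked the conjecture at low order. Nekrasov and Shadchin \cite{NS} and Shadchin \cite{Sh1,Sh2} derived curves by a saddle point argument; see \cite{LY} for a five-dimensional version. This argument presupposes the existence of the limit. In the cubic case the saddle point equations are solved by an ansatz whose uniqueness is left open \cite[Section 3]{Sh2}. Haouzi and Oh \cite{HO} proposed Dyson--Schwinger equations for these theories, but theirs have infinitely many terms and their polynomiality is a conjecture; see also \cite{NZZ}. In this paper we prove the following.

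\begin{theorem}
The conjecture holds for
\begin{enumerate}
\item $Sp(N)$ with at most $2N+2$ fundamental hypermultiplets,
\item $SO(n)$ with at most $n-2$ vector hypermultiplets,
\item $SU(n)$ with an antisymmetric tensor and at most $n+2$ fundamental hypermultiplets,
\item $SU(n)$ with a symmetric tensor and at most $n-2$ fundamental hypermultiplets.
\end{enumerate}
\end{theorem}

We do not treat the elliptic models, namely $SU(n)$ with two tensors and $SO(n)$ or $Sp(N)$ with one.

The proof rests on two exact loop equations. One pairs the poles at addable and removable boxes of Young diagrams, as in Nekrasov's $qq$-characters \cite{Nek2}. The other is a finite counterpart for orthogonal and symplectic integrals. We use them first to prove that the limit exists, and then to compute it. The passage from characters to a spectral curve follows the pattern of \cite{NP}.

\section{The results}
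Fix a sign $\sigma=\pm1$ and integers $n\geq1$ and $0\leq N_f\leq n+2\sigma$. Put $\delta=(1+\sigma)/2$. We label the four families as follows.
\[
\begin{array}{l|cc}
&\sigma=+1&\sigma=-1\\ \hline
\text{type I}&Sp(n/2),\ n\text{ even}&SO(n)\\
\text{type II}&SU(n)\text{ with }\wedge^2&SU(n)\text{ with }\Sym^2
\end{array}
\]
The theory is \emph{conformal} if $N_f=n+2\sigma$. Set
\[
P(x)=\prod_{\alpha=1}^n(x-a_\alpha),\qquad Q(x)=\prod_{j=1}^{N_f}(x+m_j),\qquad p(x)=q\,(2x)^{-2\sigma}Q(x).
\]
In type I the set of roots of $P$ is symmetric under $x\mapsto-x$. In type II the roots are independent, and $\frac2n\sum a_\alpha$ is the mass of the tensor. The instanton parameter is $q$, except for $SO(n)$, where it is $q^2$.

We take the parameters to be \emph{generic}: the $a_\alpha$ are distinct, $Q(0)\neq0$, $Q(\pm a_\alpha)\neq0$, and in type II $a_\alpha+a_\beta\neq0$ for all $\alpha,\beta$. Let $A$ be the set of non-zero roots of $P$.

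The Seiberg--Witten curves, with differential $x\,dw/w$, are
\begin{align}
w^2-T(x)\,w+(-1)^np(x)p(-x)&=0&&\text{(type I)},\label{curveI}\\
w^3-T(x)\,w^2+p(x)T(-x)\,w-p(x)^2p(-x)&=0&&\text{(type II)},\label{curveII}
\end{align}
where
\begin{equation}\label{T}
T(x)=C\prod_{\alpha=1}^n(x-e_\alpha)+\frac{\delta q}{4x^2}\cdot
\begin{cases}2Q(0)&\text{(type I)},\\ 3Q(0)+xQ'(0)&\text{(type II)}.\end{cases}
\end{equation}
In type I the $e_\alpha$ have the same symmetry as the $a_\alpha$. The constant $C$ is $1$ unless the theory is conformal. In that case it is $1+\tilde q^2$ in type I and $1+(-1)^n\tilde q+\tilde q^2$ in type II, where $\tilde q=4^{-\sigma}q$. After rescaling $w$, the curve \eqref{curveII} is that of \cite[(29), (38)]{ENRS}. The term $xQ'(0)$ is present there and absent from the ansatz of \cite[Section 4.3]{Sh2}. We will derive it from the partition function.

Choose disjoint closed discs $D_b$ of one small radius around the points $b\in A\cup(-A)\cup\{0\}$, containing no zero of $Q(\pm x)$. Let $\Omega\subset\mathbb P^1$ be the complement of their interiors. By the implicit function theorem, for $(e,q)$ near $(a,0)$ the curve has a unique sheet $w=Y(x)$ over $\Omega$ with $Y/P$ holomorphic and close to $1$. Its periods around the discs equal the $e_\alpha$ when $q=0$. Hence the conditions
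\begin{equation}\label{Aperiod}
\frac1{2\pi i}\oint_{\partial D_a}x\,\frac{dY}{Y}=a\qquad(a\in A)
\end{equation}
determine $e$ as a holomorphic function of $(a,q)$, and also uniquely as a formal series in $q$. We impose them from now on.

For small $q\neq0$, the sheet $Y$ meets a second sheet at two branch points in each $D_a$ with $a\in A$ (Lemma \ref{branch}). For $a,b\in A$, take a path from a branch point in $D_b$ through $\Omega$ to one in $D_a$, avoiding $\infty$ and the zeros of $Q(\pm x)$. Let $B_{ab}$ be the cycle which follows this path on $Y$ and returns on the second sheet.

A \emph{Coulomb direction} is a constant vector field $\partial$ on the space of parameters $a$ with $\sum_\alpha\partial a_\alpha=0$. In type I it preserves the symmetry of the roots. We write $\theta=q\,\partial/\partial q$, taken at fixed $a$ and $m$.

\begin{theorem}\label{main}
Let $Z$ be the instanton partition function of Definition \ref{defZ}, and let $F=\ep_1\ep_2\log Z$.
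\begin{enumerate}
\item Every $q$-coefficient of $F$ is a rational function of $(a,m,\ep_1,\ep_2)$ which is regular at $\ep_1=\ep_2=0$ for general $a$.
\item The series $F^0=F|_{\ep_1=\ep_2=0}$ converges for small $q$, and
\[
\theta F^0=\lim_{x\to\infty}x^2\log\frac{Y(x)}{P(x)}.
\]
\item Put $\mathcal F=\frac12\log q\sum_\alpha a_\alpha^2-F^0$, and let $\nu=2$ in type I and $\nu=1$ in type II. For every Coulomb direction $\partial$ and every $b\in A$, the difference
\[
\sum_{a\in A}(\partial a)\oint_{B_{ab}}x\,\frac{dw}{w}\;-\;\nu\,\partial\mathcal F
\]
is independent of $q$.
\end{enumerate}
For the symmetric tensor, the same holds if $Z$ is replaced by the plain sum over Young diagrams, that is, by the terms with $l=0$ in \eqref{ZII}.
\end{theorem}

Part (3) says that $\mathcal F$ is the Seiberg--Witten prepotential up to its $q$-independent part, the one-loop term. As a consequence we get, to all orders, an equivalence that was observed for the saddle point equations in \cite{Sh1,Sh2}.

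\begin{corollary}
In type II, and in type I with $n$ even, the series $F^0$ for $\sigma=-1$ is obtained from the series for $\sigma=+1$ by the substitution $(Q,q)\mapsto(x^4Q,16q)$.
\end{corollary}
\begin{proof}
The $q$-coefficients of both sides of the formula in (2) depend holomorphically on the masses, so the formula holds for all masses. The substitution turns the curve for $\sigma=+1$ into the curve for $\sigma=-1$ and preserves \eqref{Aperiod}.
\end{proof}

\section{Preliminaries}
\subsection{Notation and conventions}
We write
\[
\ep=\ep_1+\ep_2,\qquad \ep_\pm=\tfrac12(\ep_1\pm\ep_2),\qquad t_i=e^{\ep_i},\qquad \ft=t_1t_2,
\]
and we use the even functions
\[
S(x)=\frac{x^2-\ep_-^2}{x^2-\ep_+^2}=1+\frac{\ep_1\ep_2}{x^2-\ep_+^2},\qquad
\Delta(x)=\frac1{S(x+\ep_+)S(x-\ep_+)}=\frac{x^2(x^2-\ep^2)}{(x^2-\ep_1^2)(x^2-\ep_2^2)}.
\]
The Euler class of a virtual character is $\mathsf e(\sum n_we^w)=\prod w^{n_w}$. Its $K$-theoretic version $\hat{\mathsf e}$ sends a representation to the function $g\mapsto\det(1-g^{-1})$, and is extended multiplicatively. For a representation $K$ we put $K^{[+]}=\Sym^2K$ and $K^{[-]}=\wedge^2K$. We let $W=\sum e^{a_\alpha}$ and $M=\sum e^{m_j}$.

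Statements about formal series in $q$ are meant coefficient by coefficient. In integrals, $\ep_1,\ep_2$ are small positive numbers with irrational ratio.

\subsection{Young diagrams}
Let $\lambda$ be an $n$-tuple of Young diagrams. To the box $s=(i,j)\in\mathbb Z_{\geq0}^2$ of the $\alpha$-th diagram we attach $\phi_s=a_\alpha-\ep_+-i\ep_1-j\ep_2$. Put
\[
K_\lambda=\sum_{s\in\lambda}e^{\phi_s},\qquad E(K)=W-\ft^{-1/2}(1-t_1)(1-t_2)K,\qquad Y_\lambda(x)=\mathsf e\big(e^xE(K_\lambda)^*\big).
\]
Then
\begin{equation}\label{Ylambda}
Y_\lambda(x)=P(x)\prod_{s\in\lambda}S(x-\phi_s)=\frac{\prod_{s\text{ addable}}(x-\phi_s-\ep_+)}{\prod_{s\text{ removable}}(x-\phi_s+\ep_+)}.
\end{equation}
The second equality is a standard telescoping identity. See \cite{Nek2}, or \cite[Section 6.2]{Min} for a box by box proof of its multiplicative form.

\subsection{Expansions at the origin}
Let $\mathfrak R$ be the ring of rational functions of $(x,\ep_1,\ep_2)$ whose denominator is a product of polynomials of degree one. Every $R\in\mathfrak R$ has an expansion
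\[
R(x,\hbar\ep_1,\hbar\ep_2)=\sum_{d\geq d_0}\hbar^dR_{(d)},\qquad R_{(d)}\in\C(x)\otimes\mathcal K_d,
\]
where $\mathcal K_d$ is the space of homogeneous rational functions of $\ep_1,\ep_2$ of degree $d$. We call $R$ \emph{regular} if every $R_{(d)}$ is polynomial in $\ep_1,\ep_2$. This holds exactly when no factor of the reduced denominator is a linear form in $\ep_1,\ep_2$ alone, because all other factors are units of $\C(x)[[\ep_1,\ep_2]]$.

\begin{lemma}\label{expand}
If $R$ has no pole in a fixed open disc of the $x$-plane for all small $\ep_1,\ep_2$, then no $R_{(d)}$ has a pole there. The expansion commutes with Laurent expansion at $x=\infty$, and with evaluation at all but finitely many $x$.
\end{lemma}
\begin{proof}
The factors of the reduced denominator that involve $x$ have the form $x-b-\ell$, with $\ell$ linear in $\ep_1,\ep_2$. Such a factor gives $R$ a pole near $b$, and can give $R_{(d)}$ a pole only at $b$. The expansions of its inverse in $\hbar$ and in $x^{-1}$ commute.
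\end{proof}

\section{The partition functions}
\subsection{Definitions}
Write $l=2r+\chi$ with $\chi\in\{0,1\}$. For $\sigma=-1$ only even $l$ are allowed. Let $L$ be the list $\pm\psi_1,\dots,\pm\psi_r$, with $0$ added if $\chi=1$. On $(i\R)^r$, each line oriented upwards, consider the measure
\[
d\mu_l=\frac{(2\ep_1\ep_2)^{-\chi}}{2^r\,r!}\prod_{i<j}\Delta(\psi_i-\psi_j)\Delta(\psi_i+\psi_j)\prod_{i=1}^r\frac{\ep}{\ep_1\ep_2}\,\rho(\psi_i)\,\Delta(\psi_i)^\chi\,\frac{d\psi_i}{2\pi i},
\]
where
\[
\rho(z)=\frac1{(4z^2-\ep_1^2)(4z^2-\ep_2^2)}\quad(\sigma=+1),\qquad \rho(z)=4z^2(4z^2-\ep^2)\quad(\sigma=-1).
\]
For type II we also need the virtual tangent character
\begin{align*}
\cT(K)={}&\ft^{1/2}(KW^*+WK^*)-(1-t_1)(1-t_2)KK^*\\
&+(\ft^{1/2}+\ft^{-1/2})K^{[\sigma]}-\ft^{-1/2}(t_1+t_2)K^{[-\sigma]}-WK-MK.
\end{align*}
For $K=K_\lambda$, the first line is the tangent space at a fixed point of the moduli space of framed torsion free sheaves on $\mathbb P^2$.

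\begin{definition}\label{defZ}
Suppose first that $N_f<n+2\sigma$. In type I take $\operatorname{Re}a_\alpha=0$ and set
\begin{equation}\label{ZI}
Z=\sum_lq^l\int\prod_{\psi\in L}f(\psi)\,d\mu_l,\qquad f(z)=\frac{Q(z)}{P(z+\ep_+)}.
\end{equation}
In type II take $\operatorname{Re}a_\alpha<0$ and set
\begin{equation}\label{ZII}
Z=\sum_{\lambda,l}q^{|\lambda|+l}\,\mathsf e\big(-\cT(K_\lambda)\big)\int\prod_{\psi\in L}f_\lambda(\psi)\,d\mu_l,\qquad f_\lambda(z)=\frac{Q(z+\ep/4)}{Y_\lambda(z+3\ep/4)}.
\end{equation}
The integrands are $O(\psi_i^{-2})$ in each variable. The coefficients are rational functions of the parameters (Lemma \ref{rational}), which defines them for general $a$.

In the conformal case the integrals diverge. We then replace $Q$ by $Q_\Lambda=Q/(1+x/\Lambda)$ with $\Lambda\gg0$, and define $\log Z$ as the constant term at $\Lambda=\infty$ of the resulting logarithm.
\end{definition}

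Let $G_l$ be the group $O(l)$ for $\sigma=+1$, and the symplectic group of $\C^l$ for $\sigma=-1$. We also write $L$ for its defining representation. The series \eqref{ZI} is the usual ADHM integral \cite{NS,MW}. It is the \emph{rational form} of the Haar integral of
\[
\hat{\mathsf e}\big(\ft L^{[-\sigma]}-(t_1+t_2)L^{[\sigma]}+LM-\ft^{1/2}LW\big)
\]
over the compact form of $G_l$. This means that in the Weyl integration formula for the identity component one replaces $\hat{\mathsf e}$ by $\mathsf e$ and the maximal torus by its Lie algebra.

\begin{example}
In type II the coefficient of $q$ in $F^0$ is
\[
-\sum_\alpha\frac{(2a_\alpha)^{-2\sigma}Q(a_\alpha)P(-a_\alpha)}{P'(a_\alpha)^2}+\frac{\delta\,Q(0)}{2P(0)},
\]
in agreement with \cite[(35), (47)]{ENRS}. The last term comes from $l=1$ and cancels the poles at $a_\alpha=0$. So for the antisymmetric tensor the terms with $l>0$ cannot be dropped.
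\end{example}

\subsection{The isotropic section}
In type II one usually starts from a contour integral of $\mathsf e(-\cT(K))$ over the Cartan subalgebra of $GL(K)$, together with a rule for selecting poles; see \cite{MW,HKKP,KLNY}. The purpose of such a rule is to compute the index of the ADHM supercharge. We work with that index directly, and show that \eqref{ZII} is its rational form. This subsection serves only to justify the definition.

For $K=\C^k$ consider the representations
\begin{align*}
\mathcal V&=(t_1+t_2)KK^*+\ft^{1/2}(KW^*+WK^*)+\ft^{-1/2}K^{[\sigma]}+\ft^{-1/2}(K^{[\sigma]})^*,\\
\mathcal E&=\ft KK^*+\ft^{-1/2}(t_1+t_2)K^{[-\sigma]}+WK+MK.
\end{align*}
A point of $\mathcal V$ is a tuple $(B_1,B_2,I,J,\Phi,\Psi)$ with $\Phi^t=\sigma\Phi$ and $\Psi^t=\sigma\Psi$. Define equivariant sections of $\mathcal E$ and $\mathcal E^*$ by
\begin{align*}
\mathsf s&=\big([B_1,B_2]+IJ,\ B_1\Phi-\Phi B_1^t,\ B_2\Phi-\Phi B_2^t,\ J\Phi,\ 0\big),\\
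\mathsf s'&=\big(\Phi\Psi,\ \tfrac12(\Psi B_2-B_2^t\Psi),\ -\tfrac12(\Psi B_1-B_1^t\Psi),\ -\Psi I,\ 0\big).
\end{align*}
Under the trace pairing the second and third entries together give $-\operatorname{tr}([B_1,B_2]\Phi\Psi)$, so $\langle\mathsf s',\mathsf s\rangle=0$. As in \cite{PV}, the operator $\iota_{\mathsf s}+\mathsf s'\wedge$ therefore makes $\wedge^\bullet\mathcal E^*\otimes\mathcal O_{\mathcal V}$ a $\mathbb Z/2$-graded complex.

We twist this complex by $\det(\ft^{1/2}K^{[\sigma]})$, placed in degree $\dim K^{[\sigma]}$. In characters, the twist replaces the last summand of $\mathcal V$ by its dual, which turns $\mathcal V-\mathcal E-KK^*$ into $\cT(K)$.

Let $\mathcal V^\circ$ be the open set where the images of $I$ and $\Phi$ generate $K$ under $B_1,B_2$. Let $\operatorname{Ind}_k$ be the supercharacter of the $GL(K)$-invariant hypercohomology of the complex on $\mathcal V^\circ$. It cannot be computed by forgetting the differential, since the function $\operatorname{tr}(B_1B_2\Phi\Psi)$ has trivial weight. We use local cohomology instead, in the manner of \cite{Tel}.

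\begin{prop}
The weight spaces of the invariant hypercohomology are finite dimensional, and
\[
\operatorname{Ind}_k=\sum_{|\lambda|+l=k}\hat{\mathsf e}\big(-\cT(K_\lambda)\big)\int\hat{\mathsf e}\Big(\ft L^{[-\sigma]}-(t_1+t_2)L^{[\sigma]}+\ft^{1/4}LM-\ft^{3/4}LE(K_\lambda)^*\Big)dg.
\]
Here $dg$ is Haar measure on the compact form of $G_l$. The right side is expanded first in the common scale of the weights of $W$, and then in $t_1^{-1},t_2^{-1}$.
\end{prop}
\begin{proof}
Filter the hypercohomology by local cohomology along the strata $\{\operatorname{rk}\Phi=l\}$. If $N$ is the normal bundle of a stratum, the local cohomology of $\mathcal O$ sits in degree $\operatorname{rk}N$. It has an increasing filtration with quotients $\Sym^jN\otimes\det N$, whose total supercharacter is $\hat{\mathsf e}(-N)$. It suffices to treat these quotients, and to see that each weight receives only finitely many contributions.

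On the stratum put $K_0=\operatorname{im}\Phi$ and $K_1=K/K_0$. We use $GL(K)$ to fix $\Phi$. Then $K_0=\ft^{1/4}L$ and $N=\ft^{-1/2}K_1^{[\sigma]}$, and the stabilizer is
\[
(G_l\times GL(K_1))\ltimes\Hom(K_1,K_0).
\]
The finite Chevalley--Eilenberg complex of the unipotent radical reduces us to invariants of the Levi factor.

With $\Phi$ fixed, the following linear coordinates occur among the components of $\mathsf s$ and $\mathsf s'$:
\begin{itemize}
\item the blocks $K_0\to K_1$ of $B_1,B_2$, and the restriction $J|_{K_0}$;
\item the anti-self-adjoint parts of the blocks $K_0\to K_0$ of $B_1,B_2$;
\item the restriction of the form $\Psi$ to $K_0$.
\end{itemize}
A coordinate which is a component of the differential can be cancelled against its odd generator without changing the cohomology. This is the usual Koszul reduction, and we apply it to all of the above.

Give $W$ and $K_1$ degree $1$, and $L$ degree $0$. On invariants this is the degree in $W$. The remaining coordinates of degree $0$ are the self-adjoint parts of $B_1,B_2$ on $K_0$ and the ADHM data on $K_1$. The condition defining $\mathcal V^\circ$ becomes the stability of the latter. All other remaining coordinates have positive degree, and so does $N$. Hence in each degree we have a finite dimensional representation tensored with the functions on the degree $0$ data.

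The quotient of the degree $0$ data is projective over an affine variety whose non-constant functions have positive degree in $t_1^{-1},t_2^{-1}$. So the invariant cohomology of every term has finite dimensional weight spaces. This proves finiteness, and we may now forget the differential.

We are left with the invariant Euler characteristic of $\hat{\mathsf e}\big(-\cT(K_1+\ft^{1/4}L)-L^{[-\sigma]}-K_1K_1^*\big)$. Expanding the definition of $\cT$ gives
\[
\cT(K_1+\ft^{1/4}L)=\cT(K_1)+(t_1+t_2)L^{[\sigma]}-(1+\ft)L^{[-\sigma]}+\ft^{3/4}LE(K_1)^*-\ft^{1/4}LM.
\]
Taking $G_l$-invariants gives the Haar integral. The factor $\hat{\mathsf e}(\ft K_1K_1^*)$ is the Koszul class of the smooth moduli space of framed sheaves. Localization on that space gives the sum over $\lambda$.
\end{proof}

\subsection{Insertions}
From here to Proposition \ref{limit} we are in the convergent case. Thus either $N_f<n+2\sigma$, or $Q$ stands for $Q_\Lambda$.

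Let $\mathcal I$ be the algebra of pairs $\gamma=(g,h)$ of rational functions of $z$, with $g$ bounded on $i\R$ and $h$ regular at the $a_\alpha$. In type I we omit $h$ and $\lambda$ throughout. Define $Z(\gamma)$ by inserting $\prod_{\psi\in L}g(\psi)\prod_{s\in\lambda}h(\phi_s)$ into $Z$, and write
\[
F(\gamma)=\ep_1\ep_2\log Z(\gamma)=\sum_{k\geq1}q^kF_k(\gamma).
\]
Then $F_k$ is the restriction to the diagonal of a symmetric $k$-linear form on $\mathcal I$. We write $dF_k(\gamma)[\gamma']$ for its derivative, and $\langle\,\cdot\,\rangle$ for the normalized expectation in $Z(\gamma)$.

Put
\[
U(x)=\prod_{\psi\in L}S(x-\psi)=U(-x),\qquad V(x)=\prod_{s\in\lambda}S(x-\phi_s)=\frac{Y_\lambda(x)}{P(x)}.
\]
An \emph{observable} is a finite product of factors $U(\pm x+\ell)^{\pm1}$, $V(\pm x+\ell)^{\pm1}$ and $V(\ell)^{\pm1}$, where the $\ell$ are real linear forms in $\ep_1,\ep_2$. We compute its expectation for $x$ in one of the half-planes $\pm\operatorname{Re}x>0$, with $\ep_1,\ep_2$ small compared with $|\operatorname{Re}x|$, and then continue in $x$.

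\begin{lemma}\label{rational}
The coefficients of $Z(\gamma)$ and of the expectations of observables lie in $\mathfrak R$. So do the values of the multilinear forms on arguments containing factors $(x-z)^{-1}$. The denominators remain products of linear factors when $a,m,\Lambda$ are regarded as variables.

There is a bound $c_k$, independent of $\gamma$, such that $F_k(\gamma)_{(d)}=0$ for $d<-c_k$. Suppose $\gamma$ depends on $\ep_1,\ep_2$ and has a Taylor series with coefficients in $\mathcal I$, uniformly on $i\R$ and near the $a_\alpha$ respectively. Then the expansion of $F_k(\gamma)$ is obtained by substituting this series term by term.
\end{lemma}
\begin{proof}
The denominator of each integrand is a product of linear factors in which the $\psi_i$ have real coefficients. Shift the contours by small generic real amounts, and integrate one variable at a time by summing the residues on the left. Taking residues preserves this class of functions. We get a rational function of the required form on an open set of parameters. The integral is real analytic on the connected set of allowed parameters, so it equals this function everywhere.

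Now scale $(\ep_1,\ep_2)$ by $\hbar\to0$. On $i\R$ we have $0\leq\Delta\leq2$, and $\rho(z)f(z)f(-z)$ is bounded by a fixed power of $\hbar^{-1}$ times $(1+|z|)^{-2}$. So the multilinear form of $F_k$ is $O(\hbar^{-c_k})$ times the product of the supremum norms of its arguments. Applying this bound to $\gamma$ and to Taylor remainders proves the second paragraph.
\end{proof}

For fixed general $x$, inserting an observable $\mathcal O$ replaces $\gamma$ by $\gamma(1+\ep_1\ep_2o)$, where $o$ has a Taylor series as in the lemma. Therefore
\begin{equation}\label{obs}
\langle\mathcal O\rangle=\exp\frac{F(\gamma+\ep_1\ep_2\gamma o)-F(\gamma)}{\ep_1\ep_2}.
\end{equation}
The constant term $o_0$ of $o$ is additive under products of observables. For $U(x+\ell)$ and $V(x+\ell)$ it equals, respectively,
\[
o_U=\big((x-z)^{-2},0\big),\qquad o_V=\big(0,(x-z)^{-2}\big).
\]

\section{The loop equations and regularity}
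\subsection{The orthogonal and symplectic equation}
In this subsection $f$ denotes the product of $g$ with the function $f$ or $f_\lambda$ of Definition \ref{defZ}. Put
\[
v(z)=q^2f(z)f(-z)\rho(z)S(2z+\ep_+).
\]
A direct calculation gives
\begin{equation}\label{rhoS}
\rho(z)S(2z+\ep_+)=\begin{cases}\dfrac1{2z(2z+\ep)(2z-\ep_1)(2z-\ep_2)}&(\sigma=+1),\\[8pt] 2z(2z-\ep)(2z+\ep_1)(2z+\ep_2)&(\sigma=-1).\end{cases}
\end{equation}

\begin{prop}\label{loop1}
The expectation
\[
\mathcal X_1(x)=\Big\langle U(x)+\frac{v(-x-\ep_+)}{U(x+\ep)}-\frac{\delta\,qf(0)}{2(x^2-\ep_+^2)}\Big\rangle,
\]
continued from $\operatorname{Re}x>0$, is even in $x$. In a strip around $i\R$ that is independent of $\ep_1,\ep_2$, its poles are at most simple and lie in $A$.
\end{prop}
\begin{proof}
It suffices to fix $\lambda$ and use the unnormalized average $[\mathcal O]=\sum_lq^l\int\mathcal O\prod_\psi f(\psi)\,d\mu_l$. The function $U$ is even and tends to $1$ at infinity. Its partial fraction expansion is therefore
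\[
U(x)=1+\sum_{\psi\in L}r_\psi\,\kappa(x,\psi),
\]
where
\[
r_\psi=\frac{\ep_1\ep_2}{\ep}\prod_{\psi'\neq\psi}S(\psi-\psi'+\ep_+),\qquad \kappa(x,z)=\frac1{x-\ep_+-z}-\frac1{x+\ep_++z}.
\]

Let $z$ be one of the $2r$ elements $\pm\psi_i$, and let $\tilde U$ be the function $U$ of the list $L\setminus\{\pm z\}$. Then
\[
r_z=\frac{\ep_1\ep_2}{\ep}S(2z+\ep_+)\,\tilde U(z+\ep_+),\qquad
d\mu_l=\frac1{2r}\,\frac{\ep}{\ep_1\ep_2}\,\frac{\rho(z)}{\tilde U(z+\ep_+)\tilde U(z-\ep_+)}\,\frac{dz}{2\pi i}\,d\mu_{l-2}.
\]
The factor $\tilde U(z+\ep_+)$ cancels in the product. So the total contribution of these elements to $[U(x)]$ is
\[
\mathrm{p.v.}\int_{i\R}v(z)\,\Theta(z)\,\kappa(x,z)\,\frac{dz}{2\pi i},\qquad \Theta(z)=\big[U(z-\ep_+)^{-1}\big].
\]
The principal value at $z=0$ arises from adding the terms for $z$ and $-z$ before integrating.

The poles of $S(z-\psi-\ep_+)^{-1}$ are at $z=\psi+\ep_1$ and $z=\psi+\ep_2$. Hence $\Theta$ is holomorphic and bounded on the closed left half-plane, and we close the contour there. The pole of $\kappa$ at $z=-x-\ep_+$ gives $-v(-x-\ep_+)[U(x+\ep)^{-1}]$. The pole of \eqref{rhoS} at $z=-\ep_+$ is cancelled by a zero of $\kappa$.

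For $\sigma=+1$ there are two more terms. Split $[1]=[1]_{\rm even}+[1]_{\rm odd}$ by the parity of $l$. In $\Theta(0)$ the odd $l$ contribute nothing, and for even $l$ the insertion is $\prod_i\Delta(\psi_i)$. Comparing $d\mu_{2r}$ with $d\mu_{2r+1}$ gives $qf(0)\Theta(0)=2\ep_1\ep_2[1]_{\rm odd}$. The half residue at $z=0$ is thus
\[
\frac{q^2f(0)^2\,\Theta(0)}{4\ep\,\ep_1\ep_2}\,\kappa(x,0)=\frac{qf(0)}{2\ep}\,[1]_{\rm odd}\,\kappa(x,0).
\]
For odd $l$ the element $0\in L$ has $r_0=\ep_1\ep_2\ep^{-1}\prod_i\Delta(\psi_i)^{-1}$. By the same comparison it contributes $\frac{qf(0)}{2\ep}[1]_{\rm even}\,\kappa(x,0)$.

Since $\kappa(x,0)=\ep/(x^2-\ep_+^2)$, we have shown that
\[
\Big[U(x)+\frac{v(-x-\ep_+)}{U(x+\ep)}-\frac{\delta\,qf(0)}{2(x^2-\ep_+^2)}\Big]=[1]+\sum_{z_0}\Res_{z=z_0}v(z)\Theta(z)\kappa(x,z),
\]
where $z_0$ runs over the poles of $f(z)f(-z)$ in the left half-plane.

The right side is even in $x$, and its poles are at $x=\pm(z_0+\ep_+)$. In type II all $z_0$ stay away from $i\R$ as $\ep_1,\ep_2\to0$. In type I the only exceptions are the simple poles $z_0=a_\alpha-\ep_+$. They give multiples of $\kappa(x,z_0)=2a_\alpha/(x^2-a_\alpha^2)$, which vanishes if $a_\alpha=0$.
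\end{proof}

\subsection{The unitary equation}
Put $\omega(z)=(4z^2-\ep_+^2)^{-1}$ for $\sigma=+1$ and $\omega(z)=4z^2-\ep_-^2$ for $\sigma=-1$.

\begin{prop}\label{loop2}
In type II the expectation
\[
\mathcal X_2(x)=\Big\langle Y_\lambda(x-\ep_+)+\frac{q\,h(x)Q(x)\omega(x)\,Y_\lambda(-x)}{Y_\lambda(x+\ep_+)\,U(x-3\ep/4)}\Big\rangle,
\]
continued from $\operatorname{Re}x<0$, has no pole in a neighbourhood of $A$ that is independent of $\ep_1,\ep_2$.
\end{prop}
\begin{proof}
Fix $L\subset i\R$. By \eqref{Ylambda}, all poles near $A$ are simple. Those of the first term are at $x=\phi_s$ with $s$ removable, and those of the second are at $x=\phi_s$ with $s$ addable. Let $\lambda'=\lambda\cup\{s\}$ and $\phi=\phi_s$. We show that the pole of the first term for $\lambda'$ cancels the pole of the second term for $\lambda$.

With $E=E(K_\lambda)$ we have
\[
\cT(K_{\lambda'})-\cT(K_\lambda)=\ft^{1/2}(e^\phi E^*+e^{-\phi}E)-(1-t_1)(1-t_2)-e^\phi E-e^\phi M+\cT',
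\]
where $\cT'$ is a multiple of $e^{2\phi}$ with $\mathsf e(-\cT')=\omega(\phi)$. The trivial weight in $(1-t_1)(1-t_2)$ cancels the one in $\ft^{1/2}e^\phi E^*$, which corresponds to the zero of $Y_\lambda(x+\ep_+)$ at $\phi$. Since $E$ has rank $n$, we have $\mathsf e(e^\phi E)=(-1)^nY_\lambda(-\phi)$ and $\mathsf e(\ft^{1/2}e^{-\phi}E)=(-1)^nY_\lambda(\phi-\ep_+)$. Also $\prod_\psi f_{\lambda'}(\psi)=U(\phi-3\ep/4)^{-1}\prod_\psi f_\lambda(\psi)$. So the weight of $\lambda'$ in $Z(\gamma)$ is the weight of $\lambda$ times
\[
\frac{\ep}{\ep_1\ep_2\,Y_\lambda(\phi-\ep_+)}\;\Res_{x=\phi}\frac{q\,h(x)Q(x)\omega(x)Y_\lambda(-x)}{Y_\lambda(x+\ep_+)U(x-3\ep/4)}.
\]
On the other hand, $Y_{\lambda'}(x)=Y_\lambda(x)S(x-\phi)$ gives
\[
\Res_{x=\phi}Y_{\lambda'}(x-\ep_+)=-\frac{\ep_1\ep_2}{\ep}\,Y_\lambda(\phi-\ep_+).
\]
The two residues cancel. Thus the sum over $\lambda$ is holomorphic near $A$ for each $L$, and it stays so after integration.
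\end{proof}

\subsection{Regularity}
We now show that the most singular part of $F$ would solve a homogeneous form of the two equations, and that this form has no non-zero solution.

\begin{theorem}\label{regular}
The function $F_k(\gamma)$ is regular for all $k\geq1$ and all $\gamma\in\mathcal I$.
\end{theorem}
\begin{proof}
Suppose not, and take $k$ minimal. By Lemma \ref{rational} there is a least $d$ such that $F_k(\gamma)_{(d)}$ is not a polynomial for some $\gamma$. Fix such a $\gamma$. By polarization, all values of the multilinear form of $F_k$ have polynomial components in degrees less than $d$. For $R\in\mathfrak R$ let $\overline R$ be the class of $R_{(d)}$ modulo polynomials in $\ep_1,\ep_2$. It is a vector valued rational function of $x$.

Substitute the Taylor series of $o$ into \eqref{obs}. The coefficients of $q^j$ in $\langle\mathcal O\rangle$ with $j<k$ are regular. Up to regular terms, the coefficient of $q^k$ is $dF_k(\gamma)[\gamma o_0]$ plus values of the multilinear form times non-constant monomials in $\ep_1,\ep_2$. So its class is $\overline{dF_k(\gamma)[\gamma o_0]}$. Put
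\[
\beta_U(x)=\overline{dF_k(\gamma)[\gamma o_U]},\qquad \beta_V(x)=\overline{dF_k(\gamma)[\gamma o_V]},
\]
the first continued from $\operatorname{Re}x>0$. Both vanish at infinity. Both are derivatives of rational functions, because $(x-z)^{-2}=-\frac{d}{dx}(x-z)^{-1}$, so neither has residues.

Every term of $\mathcal X_1$ except the first is a positive power of $q$, times a regular function, times the expectation of an observable. Hence $\beta_U$ is the class of the coefficient of $q^k$ in $\mathcal X_1$. By Proposition \ref{loop1} and Lemma \ref{expand}, applied to $P\mathcal X_1$, it is even and has at most simple poles on $i\R$. By its definition it has no pole with $\operatorname{Re}x>0$, and by evenness it has none with $\operatorname{Re}x<0$. Having no residues, it has no poles at all. Thus $\beta_U=0$.

In type II, the class of the coefficient of $q^k$ in $\mathcal X_2$ is $P\beta_V$, for the same reason. The poles of $\beta_V$ lie in $A$, and by Proposition \ref{loop2} they are at most simple. Thus $\beta_V=0$.

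Finally, $x^2(o_U+o_V)$ tends boundedly to the unit of $\mathcal I$ as $x\to+\infty$. Dominated convergence, Lemma \ref{expand} and Euler's identity give
\[
0=\lim_{x\to\infty}x^2(\beta_U+\beta_V)=\overline{dF_k(\gamma)[\gamma]}=k\,\overline{F_k(\gamma)}.
\]
This contradicts the choice of $\gamma$.
\end{proof}

\section{Period calculations}
\subsection{The limit of the loop equations}
The next definition makes sense for all generic complex $a$, and for $Q_\Lambda$ as well as $Q$.

\begin{definition}
A \emph{limit shape} is a pair of series $u=1+O(q)$ and $y=P+O(q)$ in $\C(x)[[q]]$ with the following properties.
\begin{enumerate}
\item[(L1)] The series $\log u$ and $\log(y/P)$ vanish at infinity and have no residues, and $u$ is even. In type I, $y=P$ and the poles of $\log u$ lie in $A\cup\{0\}$. In type II, $\log u$ has poles only at $0$ and $\log(y/P)$ has poles only in $A$.
\item[(L2)] Put
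\[
X=u+\frac{p(x)p(-x)}{y(x)y(-x)\,u}.
\]
At $0$, the series $X$ is regular if $\sigma=-1$ and has polar part $qQ(0)/(2y(0)x^2)$ if $\sigma=+1$. In type I its poles in $A$ are at most simple.
\item[(L3)] In type II, the series $y+\dfrac{p(x)y(-x)}{y(x)\,u}$ is regular on $A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{unique}
There is exactly one limit shape. Its coefficients are polynomials in the Taylor coefficients of $Q$ at $0$ and $\pm a_\alpha$, with coefficients that are rational in $x$ and $a$ and defined for all generic $a$.
\end{lemma}
\begin{proof}
At order $q^k$, condition (L2) concerns the $k$-th coefficient of $\log u$ plus an even function built from lower orders. Condition (L3) concerns $P$ times the $k$-th coefficient of $\log(y/P)$, plus lower orders. So these conditions prescribe the polar parts of both coefficients, apart from the simple poles in $A$. By (L1) the simple poles are absent and each coefficient is the sum of its polar parts. This recursion proves the lemma.
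\end{proof}

\begin{prop}\label{limit}
Part (1) of Theorem \ref{main} holds, and the limit shape satisfies
\begin{equation}\label{matone}
\theta F^0=\lim_{x\to\infty}x^2\log(yu/P).
\end{equation}
\end{prop}
\begin{proof}
Consider first the convergent case, with $a$ as in Definition \ref{defZ}. By Theorem \ref{regular} we can set $\ep_1=\ep_2=0$ in $F(\gamma)$ to get $F^0(\gamma)$. Define
\[
\log u=dF^0(1)[o_U],\qquad \log(y/P)=dF^0(1)[o_V].
\]
As in the proof of that theorem, these series vanish at infinity, have no residues and satisfy \eqref{matone}. Moreover $\log u$ has no pole with $\operatorname{Re}x>0$, and $\log(y/P)$ has poles only in $A$.

Take $\gamma=1$. By \eqref{obs}, $\langle\mathcal O\rangle$ tends to $\exp dF^0(1)[o_0]$, which is multiplicative in $\mathcal O$. Hence $\mathcal X_1$ tends to $X$ minus the polar part stated in (L2). Proposition \ref{loop1} and Lemma \ref{expand} give (L2) and show that $X$ is even. Solving the definition of $X$ recursively for $u$, we see that $u$ is even and that its poles on $i\R$ lie in $A\cup\{0\}$. By evenness it has no other poles. This proves (L1). The limit of $\mathcal X_2$ is the series in (L3), so Proposition \ref{loop2} proves (L3).

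The parameters allowed in Definition \ref{defZ} are Zariski dense. By Lemmas \ref{rational} and \ref{unique}, both regularity and \eqref{matone} therefore hold for the rational functions of $a$.

In the conformal case apply the above to $Q_\Lambda$. Lemma \ref{expand}, with $\Lambda$ in the role of $x$, shows that the constant term at $\Lambda=\infty$ is regular, and that taking it commutes with setting $\ep_1=\ep_2=0$. By Lemma \ref{unique}, the limit shape for $Q_\Lambda$ tends to the one for $Q$.
\end{proof}

\subsection{The curve}
From now on $Q$ is the polynomial and $a$ is any generic point. Put
\[
Y_1=yu,\qquad Y_2(x)=\frac{p(x)Y_1(-x)}{Y_1(x)},\qquad Y_3(x)=\frac{p(x)p(-x)}{Y_1(-x)}.
\]
Note that $Y_1+Y_3=yX$.

\begin{prop}\label{curve}
The series $Y_1$ is the Taylor series of the sheet $Y$. The other sheets are $Y_3$ in type I, and $Y_2,Y_3$ in type II.
\end{prop}
\begin{proof}
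In type I let $T=Y_1+Y_3=PX$. It has the parity of $P$, and by (L2) its only finite pole is the one displayed in \eqref{T}. Also $Y_1Y_3=(-1)^np(x)p(-x)$. So $Y_1,Y_3$ are the roots of \eqref{curveI}.

In type II let $T=Y_1+Y_2+Y_3$. Direct substitution gives
\[
Y_1Y_2+Y_1Y_3+Y_2Y_3=p(x)T(-x),\qquad Y_1Y_2Y_3=p(x)^2p(-x).
\]
So the $Y_i$ are the roots of \eqref{curveII}. We now locate the poles of $T$. On $A$, the series $Y_3$ is regular by (L1), and $Y_1+Y_2$ is $u$ times the series in (L3). On $-A$, the series $Y_1$ is regular, and so is
\[
(Y_2+Y_3)(x)=\frac{p(x)}{Y_1(x)}\,(Y_1+Y_2)(-x).
\]
At $0$ we write $T=yX+p(x)y(-x)/y(x)$. For $\sigma=-1$ this is regular. For $\sigma=+1$ put $\eta=y'(0)/y(0)$. By (L2) the polar part is
\[
\frac{qQ(0)(1+\eta x)}{2x^2}+\frac{q\big(Q(0)+xQ'(0)-2\eta xQ(0)\big)}{4x^2}=\frac{q\big(3Q(0)+xQ'(0)\big)}{4x^2}.
\]

In both types $Y_1\sim x^n$ at infinity, which gives $T\sim Cx^n$. By Hensel's lemma $T$ has the form \eqref{T}, with formal series $e_\alpha=a_\alpha+O(q)$. Since $\log(Y_1/P)$ has no residues, integration by parts shows that $Y_1$ satisfies \eqref{Aperiod}. The formal solution of \eqref{Aperiod} is unique, so $Y_1=Y$.
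\end{proof}

\subsection{The dual periods}
It remains to prove a relation of Matone type \cite{Mat}. We use a form of the Riemann bilinear relation, as is done for hyperelliptic curves in \cite{DKP}. The disc around $0$ needs a separate argument. Let $Y^\sharp=Y_3$ in type I and $Y^\sharp=Y_2$ in type II.

\begin{lemma}\label{branch}
Let $q\neq0$ be small. Take either $D=D_a$ with $a\in A$ and $\Gamma=\log(Y/Y^\sharp)$, or, if $\sigma=+1$, $D=D_0$ and $\Gamma=\log(Y/Y_3)$. Then near $\partial D$ we have
\[
\theta\Gamma=\frac{h_1}{\sqrt R},\qquad \partial\Gamma=\frac{h_2}{\sqrt R},
\]
where $h_1,h_2,R$ are holomorphic on $D$ and $R$ has exactly two zeros, both simple. For $D=D_a$ these are the branch points where $Y$ meets $Y^\sharp$.
\end{lemma}
\begin{proof}
Put $(\Sigma,\Pi)=(Y+Y^\sharp,\,YY^\sharp)$ in the first case and $(\Sigma,\Pi)=(x^2(Y+Y_3),\,x^4YY_3)$ in the second. These functions are holomorphic in $(x,q)$ near $\partial D\times\{0\}$, and by (L1)--(L3) their $q$-coefficients are holomorphic on $D$. So they extend over $D$ by Cauchy's formula. Furthermore $\Pi$ is a positive power of $q$ times a function without zeros on $D$.

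The function $\tau=\Sigma/\sqrt\Pi$ equals $2\cosh(\Gamma/2)$ for a suitable branch of $\Gamma$. Hence
\[
\theta\Gamma=\frac{2\,\theta\tau}{\sqrt{\tau^2-4}},\qquad \partial\Gamma=\frac{2\,\partial\tau}{\sqrt{\tau^2-4}}.
\]
At $q=0$ the function $\Sigma$ has one zero in $D_a$ in the first case, and a double zero in $D_0$ in the second. By Rouch\'e's theorem, each of $\tau\pm2$ has the same number of zeros. In the first case we can therefore take $R=\tau^2-4$.

In the second case $\tau^2=X^2y(x)y(-x)/(p(x)p(-x))$. This is even, and by (L2) it equals $4$ at $x=0$ for all values of the parameters. So $\tau$ is even, and we may assume $\tau(0)=2$. Then $\tau-2$ has a double zero at $0$, while $\tau+2$ has two opposite non-zero zeros. Both $\theta\tau$ and $\partial\tau$ vanish at $0$, so we can take $R=(\tau^2-4)/x^2$.
\end{proof}

\begin{lemma}\label{annulus}
In the situation of Lemma \ref{branch}, let $G$ be a single valued primitive of $\theta\Gamma\,dx$ near $\partial D$. Then the continuation of $G$ takes the same value $c$ at both zeros of $R$, and
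\[
\oint_{\partial D}G\,\partial\Gamma\,dx=c\oint_{\partial D}\partial\Gamma\,dx.
\]
\end{lemma}
\begin{proof}
The double cover of $D$ defined by $\sqrt R$ is an annulus, and $\partial D$ lifts to each of its boundary circles. The forms $\theta\Gamma\,dx$ and $\partial\Gamma\,dx$ are holomorphic on the annulus and odd under the deck involution $\iota$. So $G$ extends to the annulus, and $G+\iota^*G$ is a constant $2c$. The form $(G-c)\,\partial\Gamma\,dx$ is holomorphic and invariant, so it descends to a holomorphic form on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was proved in Proposition \ref{limit}. Part (2) follows from \eqref{matone} and Proposition \ref{curve}, since $Y/P$ is holomorphic in $(x,q)$ near $(\infty,0)$.

For part (3), put $\xi=\partial\log Y$. By (L1), $\theta\log Y$ has a single valued primitive $H$ on $\Omega$ that vanishes at infinity, and $\oint_{\partial D_a}\xi\,dx=-2\pi i\,\partial a$. A primitive of $\theta\log(Y/Y^\sharp)$ is
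\[
G(x)=2H(x)-2x\quad\text{(type I)},\qquad G(x)=2H(x)+H(-x)-x\quad\text{(type II)}.
\]
Let $c_a$ be its value at the branch points in $D_a$. Differentiating at fixed $x$ and integrating by parts, we get
\begin{equation}\label{thetaB}
\theta\oint_{B_{ab}}x\,\frac{dw}w=-\oint_{B_{ab}}\theta\log w\;dx=c_b-c_a.
\end{equation}
We now integrate $G\xi\,dx$ around each disc.

\emph{The discs around $\pm a$.} In type I we have $\partial\log(Y/Y^\sharp)=2\xi$, so by Lemma \ref{annulus} the integral around $D_a$ is $-2\pi i\,c_a\,\partial a$. In type II we have $\partial\log(Y/Y^\sharp)=2\xi(x)-\xi(-x)$, and both $\xi(-x)$ and $H(-x)$ are holomorphic on $D_a$. The lemma then gives
\[
\oint_{\partial D_a}G\xi\,dx=-2\pi i\,c_a\,\partial a+\oint_{\partial D_a}H(x)\xi(-x)\,dx.
\]
The last term is cancelled by
\[
\oint_{\partial D_{-a}}G\xi\,dx=\oint_{\partial D_{-a}}H(-x)\xi(x)\,dx=-\oint_{\partial D_a}H(x)\xi(-x)\,dx.
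\]

\emph{The disc around $0$.} If $\sigma=-1$, then (L2) shows inductively that $\log u$ is regular at $0$. So $G\xi$ is holomorphic on $D_0$ and the integral vanishes.

Let $\sigma=+1$. Only the odd part $G_{\rm even}\xi_{\rm odd}+G_{\rm odd}\xi_{\rm even}$ of $G\xi$ contributes. The functions $G_{\rm even}$ and $\xi_{\rm odd}$ are holomorphic on $D_0$, because $Y(x)/Y(-x)=y(x)/y(-x)$ is holomorphic and has no zeros there. With $\Gamma=\log(Y/Y_3)$ we have $\xi_{\rm even}=\frac12\partial\Gamma$. Also $G_{\rm odd}$ is $\nu/2$ times $H(x)-H(-x)-2x$, which is a primitive of $\theta\Gamma$. By Lemma \ref{annulus} the integral is a multiple of $\oint_{\partial D_0}\partial\Gamma\,dx$. This vanishes because $\partial\Gamma$ is even.

\emph{Infinity.} By part (2) and $\sum\partial a_\alpha=0$ we have
\[
G=-\nu x+O(x^{-1}),\qquad \xi=\Big(\partial\theta F^0-\sum_\alpha a_\alpha\,\partial a_\alpha\Big)x^{-2}+O(x^{-3})=-\frac{\partial\theta\mathcal F}{x^2}+O(x^{-3}).
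\]
The integral over a large circle is the sum of the integrals around the discs. Therefore
\[
-\sum_{a\in A}c_a\,\partial a=\nu\,\partial\theta\mathcal F.
\]
By \eqref{thetaB}, this says that $\theta$ annihilates the difference in part (3).

Finally, take type II with $\sigma=-1$ and keep only the terms with $l=0$. Then $U=1$. Proposition \ref{loop2}, Theorem \ref{regular}, Lemma \ref{unique} and Proposition \ref{limit} go through with $u=1$ and without (L2). But (L2) holds automatically for $u=1$, since $p$ is regular at $0$. So we obtain the same limit shape and the same series $F^0$.
\end{proof}

\end{document}
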